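\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KAut}{KAut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Automorphisms and real forms of Calabi-Yau manifolds]{On a finiteness question about automorphisms and real forms of Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
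Let $X$ be a Calabi-Yau manifold of any dimension. We prove that $\Aut(X)$ is finitely generated and that $X$ has finitely many real forms, if its Picard number is at most $4$ or its intersection form is a power of a quadratic form. The main tool is a uniform numerical criterion for bigness.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Calabi-Yau manifold, by which we mean a simply connected complex projective manifold of dimension $n\ge3$ with $K_X\simeq\mathcal O_X$ and $H^0(X,\Omega^p_X)=0$ for $0<p<n$.

Lesieutre \cite{Les18}, and then Dinh and Oguiso \cite{DO19}, constructed projective manifolds with infinitely many real forms, whose automorphism group is discrete and not finitely generated. This should never happen when the canonical bundle is trivial. Sterk \cite{Ste85} proved finite generation for $K3$ surfaces, and Cattaneo and Fu \cite{CF19} proved both finiteness statements for hyperk\"ahler manifolds. Their proofs rest on global Torelli theorems, which are not available for Calabi-Yau manifolds.

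\begin{question}\label{question}
Let $X$ be a Calabi-Yau manifold. Is $\Aut(X)$ finitely generated? Does $X$ have only finitely many real forms?
\end{question}

Both answers would be positive under Morrison's cone conjecture, see \cite{Loo14,DGL22}. That conjecture was recently proved for rationally connected pairs, given good minimal models, by F.~Xu \cite{Xu26}, to whom we refer for its present status. For small Picard number $\rho(X)$, the known results answer the question by showing that $\Aut(X)$ is small. It is finite or virtually cyclic when $\rho(X)\le2$, by Oguiso \cite{Ogu14} and Lazi\'c--Peternell \cite{LP13}, and when $n=\rho(X)=3$, by Lazi\'c--Oguiso--Peternell \cite{LOP13}. In higher dimension, linear algebra alone allows an infinitely generated Fuchsian or Kleinian group as soon as $\rho(X)\ge3$. We answer Question \ref{question} in every dimension, up to Picard number four.

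\begin{theorem}\label{main}
Let $X$ be a Calabi-Yau manifold with $\rho(X)\le4$. Then $\Aut(X)$ is finitely generated and has finitely many conjugacy classes of finite subgroups, and $X$ has finitely many real forms.
\end{theorem}

No bound on the Picard number is needed if $X$ satisfies a Fujiki relation.

\begin{theorem}\label{fujiki}
Let $X$ be a projective manifold of dimension $n=2m$ with $K_X\simeq\mathcal O_X$ and $H^1(X,\mathcal O_X)=0$. Suppose that $D^n=c\,q(D)^m$ on $N^1(X)_\R$, for a constant $c$ and a quadratic form $q$. Then the conclusions of Theorem \ref{main} hold for $X$.
\end{theorem}

This applies also to projective hyperk\"ahler manifolds, and no global Torelli theorem enters the proof. We do not settle Question \ref{question} for the remaining manifolds with $\rho(X)\ge5$. One subcase of Theorem \ref{main}, with $\rho(X)=4$, uses the semiampleness theorem of the recent preprint \cite{OAI26}. Nothing else in the paper depends on that preprint.

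\bigskip

The difficulty is that an isometry of the N\'eron-Severi lattice need not carry an ample class to a class with any sections. We overcome it by showing that the big cone is never thin. For a nef class $\omega$ with $\omega^n=1$, define the \emph{Hodge norm} on $N^1(X)_\R$ by
$$
\|u\|_\omega^2=2\,(u\cdot\omega^{n-1})^2-u^2\cdot\omega^{n-2}.
$$
By the Hodge index theorem this is a seminorm, and a norm if $\omega$ is ample.

\begin{theorem}\label{ball}
For every $n\ge2$ there is $c_n>0$ with the following property. Let $X$ be a projective $n$-fold with $K_X\simeq\mathcal O_X$ and let $\omega$ be an ample real class with $\omega^n=1$. Then there is a pseudoeffective class $z$ with $\|z\|_\omega\le1$ such that $\omega+z+u$ is big whenever $\|u\|_\omega\le c_n/\rho(X)$.
\end{theorem}

The point is that the radius does not depend on $\omega$, however small the ample cone is near $\omega$. For threefolds, the problem of finding big classes from the intersection form was studied by Wilson \cite{Wil21}.

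Theorem \ref{ball} is proved in Section 2. In Section 3 we deduce a criterion for a set of nef classes to be bounded modulo $\Aut(X)$, which involves only the lattice and the intersection form. In Section 4 we combine it with the reduction theory of quadratic forms.

\subsection{Notation and conventions}

We work over $\C$, and an $n$-fold is smooth. We write $N^1(X)$ for the lattice of divisors modulo numerical equivalence, and $F(D)=D^n$ for the intersection form on it. We refer to \cite{Laz04} for positivity and volumes, and in particular for the following inequalities. Here $B_i$, $B$ and $M$ are nef real classes on a projective $n$-fold, $\Theta=B_1\cdots B_{n-2}$, and $x$ is any real class.
\begin{itemize}
\item (Hodge index) If $M^2\Theta>0$, then $(x^2\Theta)(M^2\Theta)\le(xM\Theta)^2$.
\item (Khovanskii-Teissier) $(B_1\cdots B_n)^n\ge(B_1^n)\cdots(B_n^n)$.
\item (Siu) If $M^n>nM^{n-1}B$, then $M-B$ is big.
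\end{itemize}

Let $\KAut(X)$ be the group of holomorphic and anti-holomorphic automorphisms of $X$. It contains $\Aut(X)$ with index at most two. It acts on $N^1(X)$, preserving $F$ and the ample cone, and real forms of $X$ correspond to conjugacy classes of anti-holomorphic involutions in it \cite[\S\S1--3]{CF19}. So the conclusions of Theorem \ref{main} follow from the property
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\KAut(X)\text{ is finitely generated and has}\\
\text{finitely many conjugacy classes of finite subgroups.}
\end{gathered}
\end{equation}
We call $\Gamma$ the image of $\KAut(X)$ in $\GL(N^1(X))$. If $K_X\simeq\mathcal O_X$ and $H^1(X,\mathcal O_X)=0$, then $X$ has no non-zero vector field. Hence the stabilizer of an ample class is finite \cite{Lie78}, and so is the kernel of $\KAut(X)\to\Gamma$. If moreover $\Gamma$ is virtually solvable, then $\KAut(X)$ is virtually polycyclic by Mal'cev's theorem, and (\ref{star}) holds \cite[Chapters 2 and 8]{Seg83}.

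\section{Structure of the big cone and the Hodge norm}

Let $Y$ be a projective $n$-fold, $\Theta$ a product of $n-2$ nef classes and $M$ a nef class with $M^2\Theta>0$. Set
$$
\langle x,y\rangle_{\Theta,M}=2\,\frac{(xM\Theta)(yM\Theta)}{M^2\Theta}-xy\Theta .
$$
This form is obtained from $xy\Theta$ by changing its sign on the orthogonal complement of $M$. It is therefore positive semidefinite, and the associated seminorm satisfies
\begin{equation}\label{CS}
|xy\Theta|\le\|x\|_{\Theta,M}\|y\|_{\Theta,M}.
\end{equation}

The derivative of the volume is computed by a nef class $P$ on a birational model of $X$. A class which is small for $\omega$ may well be large for $P$. The next result says that it becomes small after a controlled correction.

\begin{proposition}\label{transport}
There is a constant $C=C(n)$ with the following property. Let $\pi\colon Y\to X$ be a birational morphism of projective $n$-folds, $\omega$ an ample class on $X$ with $\omega^n=1$, and $P$ a nef class on $Y$ with
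$$
P^n\ge 1/2\quad\text{and}\quad P\cdot(\pi^*\omega)^{n-1}\le3 .
$$
Then for every $u\in N^1(X)_\R$ there are effective $\R$-divisors $N^+,N^-$ on $Y$ such that
$$
|P^{n-1}\cdot(\pi^*u+N^+-N^-)|\le C\|u\|_\omega
\quad\text{and}\quad
\|\pi_*N^+\|_\omega\le C\|u\|_\omega .
$$
\end{proposition}

We shall exchange the factors of $\omega^{n-2}$ one at a time, correcting $u$ so that the Hodge index theorem can be applied on each of finitely many divisors. This idea comes from the local Alexandrov-Fenchel inequality of Shenfeld and van Handel \cite{SvH23} and its algebraic version by Hu and Xiao \cite{HX23}, where it serves to study equality cases. There the correction solves a linear system. To get uniform constants, we choose it by minimizing a functional with an $\ell^1$ penalty.

\begin{proof}
We omit $\pi^*$ from the notation, and write $\lesssim$ for inequalities up to a positive factor depending only on $n$. We may assume $u\ne0$. Add to $\omega$ a small ample class of $Y$, to get an ample class $L$ with
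$$
L\omega^{n-1}\le2\quad\text{and}\quad\|u\|_{L^{n-2},L}\le2\|u\|_\omega .
$$
Put $A=L+P$ and $\mathcal F=\{\omega,L,P,A\}$. For every $M\in\mathcal F$ the class $A-M$ is nef, and $A^n\le(A\omega^{n-1})^n\le5^n$. By Khovanskii-Teissier, all products of $n$ members of $\mathcal F$ lie in $[1/2,5^n]$. Those involving only $L$ and $A$ are at least $1$.

Let $\Theta$ be a product of $n-2$ members of $\mathcal F$. For $M,M'\in\mathcal F$ we have $\|M'\|_{\Theta,M}\lesssim1$, so (\ref{CS}) gives
\begin{equation}\label{linear}
|xM'\Theta|\lesssim\|x\|_{\Theta,M}.
\end{equation}
Hence the seminorms $\|\cdot\|_{\Theta,M}$, $M\in\mathcal F$, are uniformly equivalent. We write $\|\cdot\|_\Theta$ for $\|\cdot\|_{\Theta,L}$. Now let $\Psi$ be a product of $n-3$ members of $\mathcal F$, and let $B,B'\in\mathcal F$. Applying (\ref{linear}) to the term $xBB'\Psi$ in the definition of $\|x\|_{B'\Psi,B}$, we obtain
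\begin{equation}\label{exchange}
\|x\|^2_{B'\Psi}\lesssim\|x\|^2_{B\Psi}+\max\{0,-x^2B'\Psi\}.
\end{equation}

\smallskip
\emph{Step 1. If $G=B-B'$ is nef, then $\|x\|_{B'\Psi}\lesssim\|x\|_{B\Psi}$ for all $x$.}

Let $g=GB^2\Psi\le5^n$. As $G$ is nef and $B^3\Psi\ge1/2$, we have $\|G\|_{B\Psi,B}\le2g$. If $g>0$, the Hodge index theorem and (\ref{CS}) give
$$
x^2G\Psi\le(xGB\Psi)^2/g\le4g\,\|x\|^2_{B\Psi,B}.
$$
The inequality between the outer terms holds also for $g=0$: replace $G$ by $G+tB$ and let $t\to0$. Thus $-x^2B'\Psi=-x^2B\Psi+x^2G\Psi\lesssim\|x\|^2_{B\Psi}$, and (\ref{exchange}) applies.

\smallskip
\emph{Step 2. Suppose that all factors of $\Psi$ are $L$ or $A$, and let $\|x\|_{L\Psi}\le\delta$ with $\delta>0$. Then there are effective $\R$-divisors $E^+,E^-$ such that}
$$
\|x+E^+-E^-\|_{A\Psi}\lesssim\delta\quad\text{and}\quad\|E^+\|_{L\Psi}\le3\delta .
$$

Let $b=5^nn+1$. By Siu's inequality $bL-A$ is big, so $bL-A\equiv\sum a_iE_i$ with $a_i>0$ and finitely many distinct prime divisors $E_i$. Put $d_i=E_iL^2\Psi>0$. The function
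$$
(t_i)\longmapsto\Bigl\|x+\sum t_iE_i\Bigr\|^2_{L\Psi}+2\delta\sum|t_i|\,d_i
$$
is proper. Choose a point $(t_i)$ where it is minimal, and put $y=x+\sum t_iE_i$. Comparing with the value at the origin, and then varying one $t_i$ at a time, we find
\begin{equation}\label{minimum}
\|y\|_{L\Psi}\le\delta,\qquad\sum|t_i|\,d_i\le\delta/2,\qquad|\langle y,E_i\rangle_{L\Psi,L}|\le\delta d_i .
\end{equation}
We have $|yL^2\Psi|\le\delta\,(L^3\Psi)^{1/2}$ and $L^3\Psi\ge1$. So the last inequality in (\ref{minimum}) yields $|yE_iL\Psi|\le3\delta d_i$. The Hodge index theorem on a resolution of $E_i$ now gives
$$
y^2E_i\Psi\le(yE_iL\Psi)^2/d_i\le9\delta^2d_i .
$$
Since $\sum a_id_i\le bL^3\Psi$, it follows that
$$
-y^2A\Psi=-b\,y^2L\Psi+\sum a_i\,y^2E_i\Psi\le b\delta^2+9b\delta^2L^3\Psi\lesssim\delta^2 .
$$
By (\ref{exchange}), $\|y\|_{A\Psi}\lesssim\delta$.

Let $E^+$ and $E^-$ be the positive and negative parts of $E=\sum t_iE_i$. By (\ref{minimum}), $\|E\|_{L\Psi}\le2\delta$ and $0\le E^\pm L^2\Psi\le\delta/2$. In particular $(E^-)^2L\Psi\le\delta^2/4$. Moreover $E^+E^-L\Psi\ge0$, because the two divisors have no common component. Therefore
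$$
-(E^+)^2L\Psi=\bigl(-E^2+(E^-)^2-2E^+E^-\bigr)L\Psi\le4\delta^2+\delta^2/4,
$$
and $\|E^+\|_{L\Psi}\le3\delta$.

\smallskip
\emph{Step 3. Conclusion.}

Starting from $u$, apply Step 2 exactly $n-2$ times to pass from $L^{n-2}$ to $A^{n-2}$. Let $N^\pm$ be the sum of the divisors $E^\pm$ so obtained, and let $v=u+N^+-N^-$. Then $\|v\|_{A^{n-2}}\lesssim\|u\|_\omega$. Step 1 gives $\|v\|_{P^{n-2}}\lesssim\|u\|_\omega$, and the first assertion follows from (\ref{linear}).

Since $L-\omega$ and $A-\omega$ are nef, Step 1 applied to each $E^+$ gives $\|N^+\|_{\omega^{n-2},\omega}\lesssim\|u\|_\omega$. For the form $\langle\,,\rangle_{\omega^{n-2},\omega}$, the $\pi$-exceptional divisors are orthogonal to all classes pulled back from $X$. Hence $\|\pi_*N^+\|_\omega\le\|N^+\|_{\omega^{n-2},\omega}$.
\end{proof}

Suppose now that $K_X\simeq\mathcal O_X$, and let $D$ be a big real class. A small multiple of $D$ is represented by a klt boundary, so by \cite{BCHM10} it has a $\Q$-factorial minimal model $X\dashrightarrow X'$. The variety $X'$ has canonical singularities and $K_{X'}\sim0$. On a common resolution $\pi\colon Y\to X$, $\pi'\colon Y\to X'$ we have
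\begin{equation}\label{zariski}
\pi^*D\equiv P+Z,
\end{equation}
where $P$ is the pull-back of a nef class on $X'$, and $Z$ is effective and $\pi'$-exceptional. In particular, for $\omega$ nef with $\omega^n=1$,
\begin{equation}\label{volbound}
\vol(D)=P^n\le(P\cdot\pi^*\omega^{n-1})^n\le(D\cdot\omega^{n-1})^n .
\end{equation}

Consider the linear form $\beta(u)=P^{n-1}\cdot\pi^*u$. It is non-negative on pseudoeffective classes, and $\beta(D)=\vol(D)$. Every $\pi$-exceptional divisor is $\pi'$-exceptional, so
\begin{equation}\label{orth}
P^{n-1}\cdot N=\beta(\pi_*N)\quad\text{for every $\R$-divisor $N$ on $Y$.}
\end{equation}
Finally, the differential of $\vol$ at $D$ is $n\beta$. Indeed, by \cite{BFJ09} the volume is of class $C^1$ on the big cone, with differential $nP^{n-1}$ at the nef class $P$. And $\vol(D+tu)\ge\vol(P+t\pi^*u)$, with equality at $t=0$.

\begin{proof}[Proof of Theorem \ref{ball}]
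Write $\rho=\rho(X)$. Let $\mathcal K$ be the convex body of pseudoeffective classes of Hodge norm at most $1$, and let $z$ be its barycenter. By a classical property of the barycenter, $z+(z-x)/\rho\in\mathcal K$ for all $x\in\mathcal K$. Thus
\begin{equation}\label{bary}
(\rho+1)z-x\ \text{ is pseudoeffective for all }x\in\mathcal K .
\end{equation}
Let $\|u\|_\omega\le c\le1$ and $D_s=\omega+z+su$, for $s\in[0,1]$. We have $\vol(D_0)\ge1$ and $D_s\cdot\omega^{n-1}\le3$.

Take any $s$ with $\vol(D_s)\ge1/2$, and let $P$ and $\beta$ be associated with $D_s$ as in (\ref{zariski}). Proposition \ref{transport} applies to $P$. Together with (\ref{orth}), (\ref{bary}) and $P^{n-1}\cdot N^-\ge0$, it gives
$$
-\beta(u)\le Cc+\beta(\pi_*N^+)\le Cc\,\bigl(1+(\rho+1)\beta(z)\bigr).
$$
Applying the proposition to $-u$ gives the same bound for $\beta(u)$. On the other hand, by (\ref{volbound}),
$$
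\beta(z)\le\beta(D_0)=\vol(D_s)-s\beta(u)\le3^n+|\beta(u)| .
$$
If $c=c_n/\rho$ with $c_n$ small enough, these inequalities force $|\beta(u)|\le1/(4n)$.

So the derivative of $s\mapsto\vol(D_s)$ has absolute value at most $1/4$ wherever $\vol(D_s)\ge1/2$. It follows that $\vol(D_1)\ge3/4$, and $D_1$ is big.
\end{proof}

\section{Arithmetic of the nef cone}

In this section we prove the following analogue of Mahler's compactness criterion.

\begin{theorem}\label{mahler}
Let $X$ be a projective $n$-fold with $K_X\simeq\mathcal O_X$, and let $R>0$. Consider the nef classes $\omega$ with $\omega^n=1$ such that $N^1(X)_\R$ is spanned by integral classes $e$ with $\|e\|_\omega<R$. They all lie in the $\Aut(X)$-orbit of a bounded subset of $N^1(X)_\R$.
\end{theorem}

The plan is as follows. A fixed multiple of the ball in Theorem \ref{ball} contains a lattice point, which is a big divisor of bounded volume. By Birkar's theorems, it defines a birational model of $X$ in a bounded family. There are only finitely many such models, and this bounds $\omega$ up to birational automorphisms. Local finiteness of minimal models then allows us to pass to biregular ones.

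We begin with the finiteness of models. For smooth polarized threefolds this is due to Szendr\H oi \cite{Sze99}, and a closely related general statement is \cite[Theorem 2.8]{Xu26}. We prove the version that we need.

\begin{lemma}\label{models}
Let $X$ be as above. Let $\mathcal X\to S$ be a projective morphism of schemes of finite type, and $\mathcal H$ a line bundle on $\mathcal X$. Let $\Sigma$ be the set of closed points $s$ such that $\mathcal X_s$ is a variety birational to $X$, with canonical singularities and $K_{\mathcal X_s}\sim0$. Then the pairs $(\mathcal X_s,c_1(\mathcal H_s))$, $s\in\Sigma$, fall into finitely many isomorphism classes.
\end{lemma}

\begin{proof}
By Noetherian induction, we may assume that $S$ is a variety in which $\Sigma$ is dense, and it suffices to show that all the pairs over some non-empty open set are isomorphic. We are free to replace $S$ by a variety \'etale over it. So we may assume that $S$ is smooth and that $\mathcal X\to S$ is flat with normal integral fibers. We may also assume that there is a resolution $\mathcal Y\to\mathcal X$ which is an isomorphism over the regular locus, is smooth and projective over $S$, and resolves every fiber.

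For a projective manifold $Y$ birational to $X$, let $T(Y)$ be the smallest saturated Hodge substructure of $H^n(Y,\Z)/\mathrm{torsion}$ whose complexification contains the line $H^{n,0}(Y)$. It consists of primitive classes for any polarization, since $H^{n,0}(Y)$ does. Pull-back by a birational morphism is a split injection which preserves the cup product. So $T(Y)$ is Hodge isometric to $T(X)$.

Let $\mathbb V$ be the polarized variation of Hodge structure given by the primitive $n$-th cohomology of $\mathcal Y\to S$. For $s\in\Sigma$ we obtain a Hodge isometric embedding $j_s\colon T(X)\to\mathbb V_s$. It is an integral Hodge class of $\Hom(T(X),\mathbb V)$, whose self-intersection does not depend on $s$. By Cattani, Deligne and Kaplan \cite[Theorem 1.1]{CDK95}, the integral Hodge classes of bounded self-intersection form an algebraic variety finite over $S$. One of its components contains $j_s$ for a dense set of $s$. Replacing $S$ by an open subset of this component, we get a flat injective map $j\colon T(X)\to\mathbb V$ which is a morphism of Hodge structures at every point.

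The image under $j$ of a generator of $H^{n,0}(X)$ is a non-zero flat section of type $(n,0)$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71}, it is induced by a holomorphic $n$-form $\sigma$ on $\mathcal Y$. Let $\mathcal U\subset\mathcal X$ be the smooth locus of $\mathcal X\to S$. For $s\in\Sigma$, the form $\sigma|_{\mathcal U_s}$ vanishes nowhere, because $K_{\mathcal X_s}\sim0$. After shrinking $S$, this holds for all $s$.

Consequently, every local vector field on $S$ has a unique lift $\xi$ to $\mathcal U$ such that $\iota_\xi\sigma$ restricts to zero on the fibers. As $\mathcal X$ is normal and $\mathcal X\setminus\mathcal U$ has codimension at least two, $\xi$ extends to a derivation of $\mathcal O_{\mathcal X}$. The flows of these vector fields \cite{Kau65} identify nearby fibers, and preserve $c_1(\mathcal H)$ by continuity. Since $S$ is connected, the lemma follows.
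\end{proof}

\begin{proof}[Proof of Theorem \ref{mahler}]
We may assume that $\omega$ is ample. Indeed, adding a small ample class and normalizing gives an ample class $\omega'$ which satisfies the same hypothesis and such that $2\omega'-\omega$ is nef. Below, $C_1,C_2,\dots$ depend only on $n$, $\rho=\rho(X)$ and $R$.

Every real class is within Hodge distance $\rho R$ of an integral class. Choose such an integral class $M$ for $t(\omega+z)$, where $z$ is given by Theorem \ref{ball} and $t=\rho^2R/c_n$. Then $M$ is big and $M\cdot\omega^{n-1}\le C_1$. By (\ref{volbound}), $\vol(M)\le C_1^n$.

Let $X'$ be a minimal model of $M$. The transform $M'$ of $M$ is a nef and big integral Weil divisor of the same volume. We use two results of Birkar on klt varieties with trivial canonical class \cite[Corollaries 1.4 and 1.6]{Bir23}:
\begin{itemize}
\item there is $m=m(n)$ such that $|mM'|$ defines a birational map;
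\item the couples $(X',\Supp N)$, where $N$ is an effective, nef and big integral divisor of bounded volume, form a bounded family.
\end{itemize}
Take for $N$ a general member of $|mM'|$. Then $X'$ is a fiber of a projective family $\mathcal X\to S$ independent of $\omega$. A fixed relatively very ample bundle $\mathcal H$ restricts to a class $H'$ on $X'$ with $(\Supp N)\cdot H'^{\,n-1}\le C_2$.

Take a common resolution $\pi\colon Y\to X$, $\pi'\colon Y\to X'$ on which the moving part $|G|$ of $|mM'|$ is free. We have $G^n\ge1$. Since $m\pi^*M-G$ is effective, $G\cdot\pi^*\omega^{n-1}\le mC_1$. By Siu's inequality, $C_3\pi^*\omega-G$ is big. This gives $\pi^*\omega\cdot G^{n-1}\le C_3^{n-1}$, so that $C_4G-\pi^*\omega$ is big. Next, the moving part of $N$ is reduced, so $G\cdot\pi'^*H'^{\,n-1}\le C_2$, and $C_5\pi'^*H'-G$ is big. Pushing down to $X$, we conclude that
$$
C_4C_5\,h-\omega\ \text{ is big, where }h=\pi_*\pi'^*H' .
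$$

Birational self-maps of $X$ are isomorphisms in codimension one, so $\Bir(X)$ acts on $N^1(X)$ and preserves volumes. By Lemma \ref{models}, the classes $h$ lie in finitely many $\Bir(X)$-orbits, say those of $h_1,\dots,h_r$. Let $\mathcal B$ be the set of classes $x$ of volume $1$ such that $C_4C_5h_i-x$ is pseudoeffective for some $i$. This is a compact subset of the big cone, and $g^*\omega\in\mathcal B$ for some $g\in\Bir(X)$.

The ample model of $g^*\omega$ is the map $g\colon X\dashrightarrow X$. Cover $\mathcal B$ by finitely many simplices spanned by big rational classes. By \cite[Corollary 1.1.5]{BCHM10}, only finitely many ample models occur on them. Hence there are $g_1,\dots,g_k\in\Bir(X)$, independent of $\omega$, such that $g=f\circ g_j$ for some $j$ and some $f\in\Aut(X)$. Then $f^*\omega$ lies in the bounded set $\bigcup_j(g_j^*)^{-1}\mathcal B$.
\end{proof}

\section{On the finiteness question}

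In this section $K_X\simeq\mathcal O_X$ and $H^1(X,\mathcal O_X)=0$. Both Theorem \ref{main} and Theorem \ref{fujiki} will be reduced to the following statement.

\begin{proposition}\label{hyperbolic}
Suppose that there are a $\Gamma$-stable decomposition $N^1(X)_\Q=V\oplus W$, with $\dim V\ge3$ and $\dim W\le1$, and a non-degenerate quadratic form $q$ on $V$, such that:
\begin{itemize}
\item[(i)] $F$ is invariant under the identity component of $\SO(V_\R,q)$, acting trivially on $W$;
\item[(ii)] $V_\R$ contains a nef and big class $x_0$.
\end{itemize}
Then $X$ satisfies {\rm(\ref{star})}.
\end{proposition}

\begin{proof}
By (i) and (ii), $F|_V$ is a non-zero multiple of a power of $q$. We may assume $x_0^n=1$ and $q(x_0)>0$. The Hodge index theorem at $x_0$ shows that $q$ has signature $(1,\dim V-1)$. The nef and big classes of $V_\R$ form a convex set on which $q$ does not vanish, so they lie in one component $\mathcal P$ of $\{q>0\}$. Consider the hyperbolic space $\HH$ and its non-empty closed convex subset $\mathcal C$ given by
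$$
\HH=\{x\in\mathcal P\mid x^n=1\},\qquad\mathcal C=\HH\cap\Nef(X).
$$

Let $\Lambda$ be the group of automorphisms of the lattice $N^1(X)$ preserving $V$, $W$, $F$ and $\mathcal P$. It contains $\Gamma$, and it acts properly and isometrically on $\HH$. By (i), it contains a subgroup of finite index of the orthogonal group of $V\cap N^1(X)$. So it has finite covolume \cite{Bor69}. Hence there is a locally finite $\Lambda$-invariant family of open horoballs with disjoint closures, possibly empty, whose complement $\HH_0$ is compact modulo $\Lambda$ \cite[Chapter 12]{Rat06}. Shrinking the horoballs, we may assume $x_0\in\HH_0$.

The expression $\|e\|_x^2$ is a polynomial in $(e,x)$ determined by $F$, so it is $\Lambda$-invariant. On a fixed basis of $N^1(X)$ it is bounded when $x$ stays in a compact set. Translating this basis by $\Lambda$, we see that all points of $\mathcal C\cap\HH_0$ satisfy the hypothesis of Theorem \ref{mahler} with the same $R$. Writing $G=\KAut(X)$, we conclude that
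$$
\mathcal C\cap\HH_0=G\cdot K\quad\text{for a compact set }K .
$$

Let $B_1,\dots,B_r$ be the horoballs of the family whose closure meets $K$. As $\mathcal C$ is connected and contains $x_0$, it meets the boundary of every horoball that it meets. So every such horoball is a $G$-translate of some $B_j$. The stabilizer $G_j$ of $B_j$ in $G$ acts properly on $\partial B_j$ by Euclidean isometries. By Bieberbach's theorem it is virtually polycyclic. In particular it is finitely generated, with finitely many conjugacy classes of finite subgroups.

Let $U_0$ be a bounded open neighborhood of $K$ in $\mathcal C$, and let $U=U_0\cup\bigcup_j(B_j\cap\mathcal C)$. The translates of $U$ cover the connected space $\mathcal C$, so $G$ is generated by the elements $g$ with $gU\cap U\ne\emptyset$. Only finitely many of them satisfy $gU_0\cap U_0\ne\emptyset$. For any other one, $g$ or $g^{-1}$ sends some $B_j$ to one of the finitely many horoballs meeting $U$, and so lies in one of finitely many cosets of $G_j$. Therefore $G$ is finitely generated.

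A finite subgroup of $G$ fixes a point of $\mathcal C$, namely the normalized sum of the orbit of $x_0$. After conjugation, this point lies in $K$ or in some $B_j$. In the first case there are finitely many possibilities, by properness. In the second case the subgroup is contained in $G_j$. This proves (\ref{star}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fujiki}]
Normalize $q$ by $q(H)=1$, where $H$ is an ample integral class. Expanding $q=(F/F(H))^{1/m}$ at $H$ shows that $q$ is rational, even if it was only assumed to have complex coefficients. It is non-degenerate by the Hodge index theorem, and $\Gamma$ preserves it. If $\rho(X)\le2$, then $\Gamma$ is virtually abelian and (\ref{star}) holds. Otherwise, apply Proposition \ref{hyperbolic} with $W=0$.
\end{proof}

It remains to list the intersection forms with a large symmetry group when the Picard number is small.

\begin{lemma}\label{list}
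Suppose that $\rho(X)\le4$ and that $\Gamma$ is not virtually solvable. Then one of the following holds:
\begin{itemize}
\item[(a)] $F$ is a multiple of a power of a quadratic form;
\item[(b)] there is a $\Gamma$-stable decomposition $N^1(X)_\Q=V\oplus W$, with $\dim V=3$ and $\dim W=1$, which satisfies condition {\rm(i)} of Proposition \ref{hyperbolic} for some $q$; moreover $V_\R$ is irreducible under every subgroup of finite index of $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra over $\Q$ of the Zariski closure of $\Gamma$. It annihilates $F$, and it has a Levi subalgebra $\mathfrak s\ne0$. The Hessian of $F$ at an ample class is non-degenerate, so $F$ is not invariant under translations in any direction.

We go through the non-zero semisimple subalgebras of $\mathfrak{gl}_\rho(\C)$, $\rho\le4$. Suppose that a simple factor of $\mathfrak s_\C$ acts on one summand by the standard representation of $\mathfrak{sl}_k$ or $\mathfrak{sp}_4$, and trivially on a complement. The corresponding group has a dense orbit on that summand, so $F$ does not depend on it, which is impossible. The remaining cases are:
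\begin{enumerate}
\item $\mathfrak{so}_3$ on $\C^3$, or $\mathfrak{so}_4$ on $\C^4$, or $\mathfrak{sl}_2$ acting diagonally on $\C^2\oplus\C^2$;
\item $\mathfrak{sl}_2$ on binary cubics;
\item $\mathfrak{so}_3$ on $\C^3\oplus\C$.
\end{enumerate}
In case (1), the ring of invariants is generated by a quadratic form, and (a) holds.

Case (2) does not occur. This representation has no real form for $\mathfrak{su}_2$. So $N^1(X)_\R$ would be the space of real cubics $ax^3+bx^2y+cxy^2+dy^3$, and $F$ a multiple of a power of the discriminant
$$
\Delta=18abcd-4b^3d+b^2c^2-4ac^3-27a^2d^2 .
$$
Up to $\GL_2(\R)$, an ample class would be $p_1=x^3+y^3$ or $p_2=x^2y+xy^2$. Modulo terms of order three in $(s,t)$, we have
\begin{align*}
\Delta(p_1+sx^2y+txy^2)&=-27+18st,\\
\Delta\bigl(p_2+s(x^3-y^3)+t(x^2y-xy^2)\bigr)&=1-18s^2+24st-2t^2 .
\end{align*}
Both quadratic terms are indefinite. But by the Hodge index theorem, the Hessian of $F$ at an ample class is negative definite on the kernel of $dF$.

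In case (3), the isotypic components $V$ and $W$ of $\mathfrak s$ are rational, and so is the invariant form $q$ on $V$. Suppose that the Lie algebra $\mathfrak u$ of the unipotent radical is not zero. The vectors killed by $\mathfrak u$ form a proper non-zero $\mathfrak s$-submodule, which is $V$ or $W$, and $\mathfrak u$ acts trivially on the irreducible quotient. Being an $\mathfrak s$-module, $\mathfrak u$ is then all of $\Hom(W,V)$ or all of $\Hom(V,W)$. So $F$ is invariant under translations by $V$ or by $W$, a contradiction. Hence $\mathfrak g$ is reductive, and $\mathfrak s=[\mathfrak g,\mathfrak g]$ is normalized by $\Gamma$. Thus $V$ and $W$ are $\Gamma$-stable. The Zariski closure of a subgroup of finite index has the same Lie algebra $\mathfrak g$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Gamma$ is not virtually solvable and, by Theorem \ref{fujiki}, that we are in case (b) of Lemma \ref{list}. By Proposition \ref{hyperbolic}, it suffices to find a nef and big class in $V$.

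The $\Gamma$-orbit of an ample integral class is infinite, hence unbounded. Its projection to $W$ is bounded, since $\Gamma$ acts on $W$ by $\pm1$. A limit direction of the orbit is therefore a non-zero nef class in $V_\R$. By irreducibility, the cone $V_\R\cap\Nef(X)$ spans $V_\R$. Choose a rational class $x$ in its relative interior. A curve is orthogonal to $x$ if and only if it is orthogonal to $V$.

Suppose that $x$ is not big. By \cite{OAI26}, a nef $\Q$-divisor on a projective manifold with trivial canonical bundle is numerically equivalent to a semiample one. So $x$ defines a fibration $f\colon X\to B$ with $0<\dim B<n$. It contracts exactly the curves orthogonal to $V$, so $\Aut(X)$ permutes its fibers. Let $\mathcal N\subset\Omega^1_X$ be the saturated subsheaf of forms whose restriction to the general fibers is zero. It has rank $\dim B$ and is invariant under $\Aut(X)$. Hence $c_1(\mathcal N)\in W$.

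On a general fiber, $\mathcal N$ is the conormal bundle, which is trivial. On the other hand, $V$ restricts to zero on this fiber while an ample class does not, so restriction is injective on the line $W$. It follows that $c_1(\mathcal N)=0$. But a Ricci-flat metric on $X$ has holonomy $\mathrm{SU}(n)$ \cite{Bea83}, so $\Omega^1_X$ is stable of slope zero \cite[Chapter V]{Kob87}. This contradiction shows that $x$ is big.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES 137 (2023); arXiv:2006.11238.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

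\bibitem[Bor69]{Bor69} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem[CF19]{CF19} A.~Cattaneo, L.~Fu, \emph{Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds}, Math. Ann. 375 (2019).

\bibitem[CDK95]{CDK95} E.~Cattani, P.~Deligne, A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995).

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DGL+22]{DGL22} T.-C.~Dinh, C.~Gachet, H.-Y.~Lin, K.~Oguiso, L.~Wang, X.~Yu, \emph{Smooth projective surfaces with infinitely many real forms}, preprint, 2022.

\bibitem[DO19]{DO19} T.-C.~Dinh, K.~Oguiso, \emph{A surface with discrete and nonfinitely generated automorphism group}, Duke Math. J. 168 (2019).

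\bibitem[HX23]{HX23} J.~Hu, J.~Xiao, \emph{Numerical characterization of the hard Lefschetz classes of dimension two, I}, preprint, 2023.

\bibitem[Kau65]{Kau65} W.~Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. 160 (1965).

\bibitem[Kob87]{Kob87} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LOP13]{LOP13} V.~Lazi\'c, K.~Oguiso, T.~Peternell, \emph{Automorphisms of Calabi-Yau threefolds with Picard number three}, arXiv:1310.8151.

\bibitem[LP13]{LP13} V.~Lazi\'c, T.~Peternell, \emph{On the cone conjecture for Calabi-Yau manifolds with Picard number two}, Math. Res. Lett. 20 (2013).

\bibitem[Les18]{Les18} J.~Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. 212 (2018).

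\bibitem[Lie78]{Lie78} D.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. 670, Springer, 1978.

\bibitem[Ogu14]{Ogu14} K.~Oguiso, \emph{Automorphism groups of Calabi-Yau manifolds of Picard number two}, J. Algebraic Geom. 23 (2014).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, October 2026, github.com/openai/math.

\bibitem[Rat06]{Rat06} J.~Ratcliffe, \emph{Foundations of hyperbolic manifolds}, second edition, Springer, 2006.

\bibitem[Seg83]{Seg83} D.~Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem[SvH23]{SvH23} Y.~Shenfeld, R.~van Handel, \emph{The extremals of the Alexandrov-Fenchel inequality for convex polytopes}, Acta Math. 231 (2023).

\bibitem[Ste85]{Ste85} H.~Sterk, \emph{Finiteness results for algebraic $K3$ surfaces}, Math. Z. 189 (1985).

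\bibitem[Sze99]{Sze99} B.~Szendr\H oi, \emph{Some finiteness results for Calabi-Yau threefolds}, J. London Math. Soc. 60 (1999).

\bibitem[Wil21]{Wil21} P.~M.~H.~Wilson, \emph{Boundedness questions for Calabi-Yau threefolds}, J. Algebraic Geom. 30 (2021).

\bibitem[Xu26]{Xu26} F.~Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
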